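\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\QM}{\mathcal{Q}^1\mathcal{M}_g}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\bmu}{\bar\mu}

\title{Closed geodesics in moduli space via intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix $g\ge 2$ and put $h=6g-6$. The moduli space $\cM_g$ carries the Teichm\"uller metric, whose geodesic flow $g_t$ acts on the bundle $\QM$ of unit area quadratic differentials. By a closed geodesic we mean a periodic orbit $\gamma$ of this flow, and $\ell(\gamma)$ is its least period. Write $N(R)$ for the number of closed geodesics with $\ell(\gamma)\le R$. We give a short proof of the following theorem.

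\begin{theorem}[Eskin--Mirzakhani \cite{EM}]\label{thm:main}
As $R\to\infty$,
\[
N(R)\sim \frac{e^{hR}}{hR}.
\]
\end{theorem}

The same formula counts conjugacy classes of pseudo-Anosov mapping classes of translation length at most $R$, taken modulo the hyperelliptic involution when $g=2$. See \S\ref{sec:count}.

Let $dt_\gamma$ be arc length on $\gamma$, and consider the measures
\[
\mu_R=e^{-hR}\sum_\gamma \left\lfloor R/\ell(\gamma)\right\rfloor dt_\gamma
\]
on $\QM$. The main step is to show that they are bounded and lose no mass at infinity.

\begin{theorem}\label{thm:thin}
There are compact sets $K_\epsilon\subset\QM$, $0<\epsilon\le 2$, with $K_2=\emptyset$, such that for all $\epsilon$ and all $R\ge1$,
\[
\mu_R(\QM\setminus K_\epsilon)=O(\epsilon+Re^{-R}).
\]
\end{theorem}

We then identify their limit. Let $\mu$ be the Masur--Veech probability measure.

\begin{theorem}\label{thm:equi}
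For every bounded continuous function $f$ on $\QM$, we have $\mu_R(f)\to\mu(f)/h$ as $R\to\infty$.
\end{theorem}

Theorem~\ref{thm:main} follows from the case $f=1$.

\subsection{Previous results}

Veech \cite{Veech} showed that $N(R)$ grows exponentially, at rate at least $h$. Bufetov \cite{Buf} found the exact exponential rate for periodic orbits of Rauzy--Veech induction.

The proof of Theorem~\ref{thm:main} in \cite{EM} has three parts. A system of inequalities for a random walk on a net in Teichm\"uller space shows that few closed geodesics stay in the thin part. Estimates for the Hodge norm from \cite{ABEM} show that few of them linger near differentials with multiple zeros, and give a closing lemma. Finally, the argument of Margulis \cite{Mar} is applied, in the form worked out by Hamenst\"adt \cite{Ham}. She proves the convergence in Theorem~\ref{thm:equi}, for compactly supported $f$, on each stratum. Her proof uses train tracks, the curve graph and the Hodge norm.

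Eskin, Mirzakhani and Rafi \cite{EMR} extended Theorem~\ref{thm:main} to strata along the lines of \cite{EM}. Gekhtman \cite{Gek} obtained an analogue for convex cocompact subgroups by combining the method of Roblin \cite{Rob} with Hodge norm estimates. Gekhtman and Yang \cite{GY} count conjugacy classes up to a bounded factor for a large class of actions with contracting elements.

\medskip\noindent{\bf Remarks.}
\begin{itemize}
\item The proof below uses no random walk, no Hodge norm and no quantitative recurrence, and it never distinguishes one stratum from another. From dynamics it takes the mixing of the flow and Masur's criterion for unique ergodicity. From geometry it takes the formulas of Kerckhoff and Minsky for extremal length. No counting theorem is quoted.

\item Theorem~\ref{thm:thin} comes from a direct count of mapping classes, Proposition~\ref{prop:lattice}. The device of encoding Dehn twists as weights of a multicurve is from \cite[\S5]{ABEM}, where the center of the ball lies in a compact set. Dividing by the number of twists that barely move a thin surface is from \cite[\S4]{EM}, and Lemma~\ref{lem:veech} is Veech's. The new point is that when both surfaces are thin, the multicurve count is strong enough to leave a summable bound after this division. The bound in \cite[Theorem 7.2]{EM} is exactly cancelled by the division.

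\item The passage from mixing to closed geodesics follows the scheme of Margulis and Roblin. As in \cite{Ham}, a limit measure is examined only near recurrent points. There we replace hyperbolicity by Lemma~\ref{lem:rankone}, which needs only the continuity of the intersection number. It is a variant of a familiar argument about uniquely ergodic limits of mapping classes; compare \cite{MP,KM}.

\item Eskin and Mirzakhani also show that the closed geodesics which avoid a large compact set are exponentially rare. Theorem~\ref{thm:thin} does not recover this, and Theorem~\ref{thm:main} does not need it.
\end{itemize}

\noindent{\bf Notation.} We put $n=3g-3$, so that $h=2n$. Constants implied by $O(\cdot)$ depend only on $g$, and $A\approx B$ stands for $A=O(B)$ and $B=O(A)$. The symbol $A\sim B$ means $A/B\to1$. Vague convergence of measures is convergence against continuous functions of compact support.

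\section{Background and notation}\label{sec:back}

This section lists the results that we quote. General references are \cite{FM,FLP}.

\subsection{Measured foliations}

Let $\Gamma$ be the mapping class group of a closed oriented surface of genus $g$, divided by the hyperelliptic involution if $g=2$. It acts faithfully and properly discontinuously on the Teichm\"uller space $\cT_g$. A \emph{curve} is an isotopy class of essential simple closed curves. A \emph{multicurve} is a combination of disjoint curves with nonnegative integer weights.

Let $\MF$ be the cone of measured foliations, including $0$. Its projectivization $\PMF$ is a sphere of dimension $h-1$. We identify $\PMF$ with a fixed continuous section of the cone, and write $[x]$ for the class of $x\neq0$. The intersection number $i$ is a continuous, symmetric, $\Gamma$-invariant function on $\MF\times\MF$. It is homogeneous in each variable, and $i(x,x)=0$.

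A pair $(x,y)$ \emph{fills} if $i(x,v)+i(y,v)>0$ for every $v\ne0$. In that case $i(x,y)>0$. Filling is an open condition because $\PMF$ is compact. Let $\Omega\subset\PMF\times\PMF$ be the open set of filling pairs.

We call $x\ne0$ \emph{uniquely ergodic} if every $v$ with $i(v,x)=0$ is a multiple of $x$. This holds when $x$ is arational and has a unique transverse measure up to scale \cite{Rees}. Let $E\subset\Omega$ be the Borel set of pairs whose two members are uniquely ergodic.

\subsection{Quadratic differentials and the geodesic flow}

Taking vertical and horizontal foliations gives an equivariant homeomorphism \cite{HM,GM} from the space of marked unit area quadratic differentials onto
\[
\cQ=\{(x,y)\in\MF\times\MF : (x,y)\text{ fills and } i(x,y)=1\}.
\]
Thus $\QM=\cQ/\Gamma$. The flow is $g_t(x,y)=(e^tx,e^{-t}y)$, and $\Omega$ is the space of its orbits in $\cQ$. The projection $\pi:\cQ\to\cT_g$ is proper, and it maps each orbit isometrically onto a geodesic.

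An element $\phi\in\Gamma$ is pseudo-Anosov if and only if $\phi q=g_Lq$ for some $q\in\cQ$ and $L>0$ \cite{Bers}. The translation length $L=L(\phi)$ and the orbit $\omega(\phi)\in\Omega$ of $q$, called the axis, depend only on $\phi$. No nonzero power of such a $\phi$ fixes a curve.

For a function $f\ge0$ on $\cQ$, let $f^\Gamma(q)=\sum_{\psi\in\Gamma}f(\psi q)$, regarded as a function on $\QM$. Then
\begin{equation}\label{eq:unfold}
e^{hR}\mu_R(f^\Gamma)=\sum_{L(\phi)\le R}\ \int_{\omega(\phi)}f\,dt,
\end{equation}
where the sum is over pseudo-Anosov elements of $\Gamma$. To see this, let $\gamma$ be a closed geodesic, and let $s$ be the order of the stabilizer of a point above $\gamma$. Each lift of $\gamma$ is the axis of exactly $s\lfloor R/\ell(\gamma)\rfloor$ elements with $L(\phi)\le R$. On the other hand, $\int_\gamma f^\Gamma dt$ is $s$ times the sum of the integrals of $f$ over all lifts.

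The Thurston measure $\nu$ on $\MF$ is $\Gamma$-invariant and homogeneous of degree $h$. So $d\nu(e^s\xi)=e^{hs}\,ds\,d\sigma(\xi)$ for a finite measure $\sigma$ on $\PMF$. Define measures on $\Omega$ and $\cQ$ by
\[
d\bmu(\xi,\eta)=i(\xi,\eta)^{-h}\,d\sigma(\xi)\,d\sigma(\eta),\qquad d\tmu=d\bmu\,dt .
\]
For $(x,y)\in\cQ$, with $\xi=[x]$ and $\eta=[y]$, polar coordinates give
\begin{gather}
d\tmu(x,y)=i(\xi,y)^{-h}\,d\sigma(\xi)\,d\nu(y)=i(x,\eta)^{-h}\,d\nu(x)\,d\sigma(\eta),\label{eq:hopf}\\
d\nu(e^tx)\,d\nu(y)=e^{ht}\,dt\,d\tmu(x,y).\label{eq:polar}
\end{gather}
The measure $\tmu$ is a multiple of the lifted Masur--Veech measure; see \cite[\S2]{ABEM}.

\begin{theorem}[Masur \cite{Mas82}, Veech \cite{Veech}]\label{thm:mix}
The Masur--Veech measure on $\QM$ is finite, and the flow $g_t$ is mixing for it.
\end{theorem}

We scale $\nu$ so that $\tmu(f)=\mu(f^\Gamma)$, where $\mu$ has mass one.

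\begin{theorem}[Masur \cite{Mas92}]\label{thm:masur}
If the image in $\QM$ of an orbit $\omega\in\Omega$ meets a fixed compact set at arbitrarily large positive times and at arbitrarily large negative times, then $\omega\in E$.
\end{theorem}

\subsection{Markings and extremal length}

Write $\Ext_X(\delta)$ for the extremal length of a curve $\delta$ on $X\in\cT_g$.

\begin{theorem}[Kerckhoff \cite{Ker}]\label{thm:ker}
The Teichm\"uller distance is
\[
d(X,Y)=\sup_\delta\ \log\sqrt{\Ext_X(\delta)/\Ext_Y(\delta)}.
\]
\end{theorem}

A \emph{marking} consists of a pants decomposition $\alpha_1,\dots,\alpha_n$ and curves $\beta_1,\dots,\beta_n$, where $\beta_k$ is disjoint from $\alpha_l$ for $l\ne k$ and crosses $\alpha_k$ the least possible positive number of times (once or twice). There are finitely many markings modulo $\Gamma$. Fix a finite set $\cS$ of representatives.

\begin{theorem}[Minsky \cite{Min}]\label{thm:minsky}
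Every $X\in\cT_g$ has a marking with $\Ext_X(\alpha_k)=O(1)$ such that, for all curves $\delta$,
\[
\Ext_X(\delta)\approx\sum_{k=1}^n\left(\frac{i(\delta,\alpha_k)^2}{\Ext_X(\alpha_k)}+\Ext_X(\alpha_k)\,i(\delta,\beta_k)^2\right).
\]
\end{theorem}

This is \cite[Theorem 5.1]{Min}, written in terms of a short marking as in \cite[Proposition 3.1]{LRT}. For such a marking, $\Ext_X(\beta_k)\approx1/\Ext_X(\alpha_k)$.

Given a marking and $p\in\Z^n$, let $D^p\in\Gamma$ be the product of the $p_k$-th powers of the Dehn twists about the $\alpha_k$. These elements form a group $\Delta\cong\Z^n$, which has finite index in the stabilizer of the pants decomposition. Only the $k$-th twist moves $\beta_k$. So the standard estimate for a power of a twist \cite[Proposition 3.4]{FM} gives, for every multicurve $\delta$,
\begin{equation}\label{eq:twist}
|p_k|\,i(\alpha_k,\delta)-i(\beta_k,\delta)\ \le\ i(D^p\beta_k,\delta)\ \le\ 2|p_k|\,i(\alpha_k,\delta)+i(\beta_k,\delta).
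\end{equation}

We also use Dehn's coordinates \cite[\S1.2]{PH}. A multicurve $\delta$ is determined by the numbers $m_k=i(\delta,\alpha_k)$ together with integers $t_k$. If $m_k=0$, then $t_k\ge0$ is the weight of $\alpha_k$ in $\delta$. The element $D^p$ replaces $t_k$ by $t_k+p_km_k$.

\section{Lattice points and multicurves}\label{sec:lattice}

Fix a marking $M\in\cS$ and a vector $a\in(0,1]^n$. For a multicurve $\delta$, define
\[
\|\delta\|=\|\delta\|_{M,a}=\sum_{k=1}^n\left(\frac{i(\delta,\alpha_k)}{a_k}+a_k\,i(\delta,\beta_k)\right).
\]
This is positive on curves and additive over components. Since $\cS$ is finite,
\begin{equation}\label{eq:norms}
\|\alpha_k\|\le2a_k,\qquad \|\beta_k\|=O(1/a_k).
\end{equation}
In this section we bound the number of mapping classes that stretch $\|\cdot\|$ by at most a given factor, uniformly in $a$.

\begin{lemma}\label{lem:multi}
For $T\ge1$, the number of multicurves with $\|\delta\|\le T$ is at most
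\[
\prod_{k=1}^n(1+Ta_k)\,\frac{5T}{a_k}.
\]
\end{lemma}

\begin{proof}
Such a multicurve has $m_k\le Ta_k$ and $i(\delta,\beta_k)\le T/a_k$. There are therefore at most $\prod(1+Ta_k)$ possible vectors $m$. Fix one of them, and sort the corresponding multicurves into classes by recording $t_k$ when $m_k=0$, and $t_k \bmod m_k$ when $m_k>0$.

If $m_k=0$, then $0\le t_k\le i(\delta,\beta_k)$, which allows at most $2T/a_k$ values.

If $\delta$ and $\delta'$ lie in the same class, then $\delta'=D^{-p}\delta$, where $p_k=0$ whenever $m_k=0$. We have $i(\delta',\beta_k)=i(\delta,D^p\beta_k)$, so \eqref{eq:twist} gives $|p_k|\,m_k\le2T/a_k$. Thus an index with $m_k>0$ contributes $m_k$ residues and at most $1+4T/(a_km_k)$ values of $p_k$. The product of these two numbers is at most $5T/a_k$.
\end{proof}

\begin{proposition}\label{prop:lattice}
For $T\ge1$, let $\Phi(T)$ be the set of $\phi\in\Gamma$ such that $\|\phi\delta\|\le T\|\delta\|$ for all curves $\delta$. Then
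\[
|\Phi(T)|\,\prod_{k=1}^na_k^2=O\Big(T^h\prod_{k=1}^n\big(a_k+T^{-1}\big)\Big).
\]
\end{proposition}

\begin{proof}
Consider a coset $\phi\Delta$ with $\phi\in\Phi(T)$, and put
\[
W_k=\big\lfloor 2T/\|\phi\alpha_k\|\big\rfloor .
\]
By \eqref{eq:norms}, $\|\phi\alpha_k\|\le2T$. Hence $W_k\ge1$ and $W_k\ge T/\|\phi\alpha_k\|$.

Suppose that $\phi D^p\in\Phi(T)$ as well. Apply the first inequality of \eqref{eq:twist} to $\delta=\phi^{-1}\alpha_l$ and to $\delta=\phi^{-1}\beta_l$, multiply by $1/a_l$ and $a_l$ respectively, and sum over $l$. The result is
\[
|p_k|\,\|\phi\alpha_k\|\le\|\phi D^p\beta_k\|+\|\phi\beta_k\|\le 2T\|\beta_k\|=O(T/a_k).
\]
So $|p_k|=O(W_k/a_k)$, and the coset contains $O(\prod W_k/a_k)$ elements of $\Phi(T)$.

Now associate to the coset the $\prod W_k$ multicurves
\[
\sum_{k=1}^n w_k\,\phi\alpha_k,\qquad 1\le w_k\le W_k .
\]
Each of them has norm at most $2nT$. Each determines the pants decomposition $\{\phi\alpha_k\}$, and so is associated to only $O(1)$ cosets. Summing over cosets,
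\[
|\Phi(T)|=O\Big(\prod_k a_k^{-1}\cdot\#\{\delta:\|\delta\|\le2nT\}\Big).
\]
By Lemma~\ref{lem:multi} this is $O\big(\prod_k T(1+Ta_k)\,a_k^{-2}\big)$, as required.
\end{proof}

\section{Closed geodesics in the thin part}\label{sec:thin}

We deduce Theorem~\ref{thm:thin} by applying Proposition~\ref{prop:lattice} to each member of a covering of moduli space.

\subsection{A covering with multiplicities}

From now on the entries of $a$ belong to $\{1,\frac12,\frac14,\dots\}$. For a constant $c\ge1$, let
\[
Z(M,a)=\Big\{X\in\cT_g : c^{-1}\|\delta\|_{M,a}\le\sqrt{\Ext_X(\delta)}\le c\,\|\delta\|_{M,a}\ \text{ for all curves }\delta\Big\}.
\]
This set is closed, and by Theorem~\ref{thm:ker} its diameter is at most $2\log c$. In particular it is compact.

\begin{lemma}\label{lem:cover}
One can choose $c$, depending only on $g$, with the following property. For every $X\in\cT_g$ there are $M\in\cS$ and $a$ such that $\psi X\in Z(M,a)$ for at least $\prod a_k^{-2}$ elements $\psi\in\Gamma$.
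\end{lemma}

\begin{proof}
After moving $X$ by an element of $\Gamma$, we may assume that the marking $M$ given by Theorem~\ref{thm:minsky} lies in $\cS$. Choose $a_k\approx\sqrt{\Ext_X(\alpha_k)}$. Then $\sqrt{\Ext_X(\delta)}\approx\|\delta\|$ for all curves $\delta$.

If $0\le p_k<a_k^{-2}$ for all $k$, then the second inequality of \eqref{eq:twist} gives $\|D^{\pm p}\delta\|\le3\|\delta\|$. Therefore
\[
\sqrt{\Ext_{D^pX}(\delta)}=\sqrt{\Ext_X(D^{-p}\delta)}\approx\|D^{-p}\delta\|\approx\|\delta\|
\]
for each of these $\prod a_k^{-2}$ vectors $p$.
\end{proof}

We fix this value of $c$.

\begin{lemma}[Veech]\label{lem:veech}
Suppose that $\phi$ is pseudo-Anosov, that $L(\phi)\le R$, and that the axis of $\phi$ passes over a point $X\in Z(M,a)$. Then $\phi\in\Phi(c^2e^R)$, and $a_k\ge e^{-nR/2}/(2c)$ for all $k$.
\end{lemma}

\begin{proof}
For $j\ge1$ we have $d(X,\phi^{-j}X)\le jR$. By Theorem~\ref{thm:ker}, $\|\phi^j\delta\|\le c^2e^{jR}\|\delta\|$ for all curves $\delta$. The case $j=1$ is the first claim. For $1\le j\le n$ we get
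\[
i(\phi^j\alpha_k,\alpha_k)\le a_k\|\phi^j\alpha_k\|\le2c^2e^{nR}a_k^2 .
\]
If the second claim failed, all these intersection numbers would vanish. Then $\alpha_k,\phi\alpha_k,\dots,\phi^n\alpha_k$ would be $n+1$ distinct disjoint curves, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thin}}

Let $K_\epsilon$ be the image in $\QM$ of the union of the sets $\pi^{-1}Z(M,a)$ with $M\in\cS$ and $\min a_k\ge\epsilon$. The union is finite, so $K_\epsilon$ is compact, and $K_2$ is empty. Let $\chi_{M,a}$ be the indicator function of $\pi^{-1}Z(M,a)$. By Lemma~\ref{lem:cover},
\[
\sum_{M\in\cS}\ \sum_{\min a_k<\epsilon}\Big(\prod_k a_k^2\Big)\chi_{M,a}^\Gamma\ \ge1\qquad\text{outside }K_\epsilon .
\]
An axis spends time at most $2\log c$ over $Z(M,a)$. Hence \eqref{eq:unfold}, Lemma~\ref{lem:veech} and Proposition~\ref{prop:lattice} give
\[
\Big(\prod_k a_k^2\Big)\,\mu_R(\chi_{M,a}^\Gamma)=O\Big(\prod_k(a_k+e^{-R})\Big).
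\]
Moreover, the left side vanishes unless each $a_k$ is one of the $O(R)$ values allowed by Lemma~\ref{lem:veech}. The sum of $a_k+e^{-R}$ over these values is $O(1)$. The sum over those that are less than $\epsilon$ is $O(\epsilon+Re^{-R})$. Summing over $a$ and $M$ proves the theorem. \qed

\section{A closing lemma at uniquely ergodic points}\label{sec:closing}

The first lemma says that a mapping class which nearly matches up the ends of a long orbit segment acts on $\MF$ like a map of rank one.

\begin{lemma}\label{lem:rankone}
Suppose that $(x_j,w_j)\to(x,w)$ and $(z_j,y_j)\to(z,y)$ in $\cQ$, where $x$ and $y$ are uniquely ergodic. Suppose also that
\[
g_{t_j}(x_j,w_j)=\phi_j(z_j,y_j),\qquad \phi_j\in\Gamma,\quad t_j\to\infty .
\]
Then, uniformly for $v$ in compact subsets of $\MF$,
\[
e^{-t_j}\phi_jv\to i(v,y)\,x,\qquad e^{-t_j}\phi_j^{-1}v\to i(x,v)\,y .
\]
\end{lemma}

\begin{proof}
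Let $v_j\to v$, and put $u_j=e^{-t_j}\phi_jv_j$. Since $x_j=e^{-t_j}\phi_jz_j$ and $w_j=e^{t_j}\phi_jy_j$,
\[
i(u_j,x_j)=e^{-2t_j}i(v_j,z_j)\to0,\qquad i(u_j,w_j)=i(v_j,y_j)\to i(v,y).
\]
The sequence $u_j$ is bounded, for otherwise a limit point of $[u_j]$ would have zero intersection with both members of the filling pair $(x,w)$. Any limit point $u$ of $u_j$ satisfies $i(u,x)=0$, so it is a multiple of $x$. The multiple is $i(u,w)=i(v,y)$, because $i(x,w)=1$.

The second limit follows from the first, applied to the relation $g_{t_j}(y_j,z_j)=\phi_j^{-1}(w_j,x_j)$.
\end{proof}

Fix a point $(\xi_0,\eta_0)\in\Omega$. Choose an open neighborhood $U$ of it with compact closure in $\Omega$, and compact neighborhoods $A,B\subset\MF$ of $\xi_0,\eta_0$. Take them so small that $(\xi,w)$ and $(z,\eta)$ fill whenever $(\xi,\eta)\in\overline U$, $z\in A$ and $w\in B$. For $(\phi,z,w)\in\Gamma\times A\times B$, define
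\[
\omega(\phi,z,w)=([\phi z],[\phi^{-1}w]),\qquad
\tau(\phi,z,w)=\log\frac{i(\phi z,\phi^{-1}w)}{i(\phi z,w)} .
\]
We use $\tau$ only when $\omega(\phi,z,w)\in U$, in which case both intersection numbers are positive. These two quantities approximate the axis and the translation length of $\phi$.

In that case put
\begin{equation}\label{eq:txy}
t=\log i(\phi z,w),\qquad x=e^{-t}\phi z,\qquad y=e^{-t}\phi^{-1}w .
\end{equation}
Then $(x,w)$ and $(z,y)$ lie in $\cQ$, and
\begin{equation}\label{eq:segment}
g_t(x,w)=\phi(z,y),\qquad \omega(\phi,z,w)=([x],[y]),\qquad \tau(\phi,z,w)=t+\log i(x,y).
\end{equation}

\begin{lemma}[Closing lemma]\label{lem:closing}
Let $\omega\in U\cap E$, and let $(\phi_j,z_j,w_j)$ be a sequence in $\Gamma\times A\times B$. Write $\tau_j=\tau(\phi_j,z_j,w_j)$. The following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $\phi_j$ is pseudo-Anosov for large $j$, $\omega(\phi_j)\to\omega$, and $L(\phi_j)\to\infty$;
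\item[{\rm(b)}] $\omega(\phi_j,z_j,w_j)\to\omega$ and $\tau_j\to\infty$.
\end{itemize}
When they hold, $L(\phi_j)-\tau_j\to0$.
\end{lemma}

\begin{proof}
It is enough to argue along subsequences, so assume that $z_j\to z$ and $w_j\to w$.

Suppose that (a) holds, and put $L_j=L(\phi_j)$. Choose points $q_j$ on the axes that converge to a point $(x,y)\in\cQ$ of the orbit $\omega$. Lemma~\ref{lem:rankone}, applied to $g_{L_j}q_j=\phi_jq_j$, gives
\[
e^{-L_j}\phi_jz_j\to i(z,y)\,x,\qquad e^{-L_j}\phi_j^{-1}w_j\to i(x,w)\,y .
\]
Both coefficients are positive. Hence $\omega(\phi_j,z_j,w_j)\to\omega$, and
\[
e^{\tau_j-L_j}=\frac{i(e^{-L_j}\phi_jz_j,\ e^{-L_j}\phi_j^{-1}w_j)}{i(e^{-L_j}\phi_jz_j,\ w_j)}\longrightarrow i(x,y)=1 .
\]
This proves (b) and the last assertion.

Now suppose that (b) holds, and write $\omega=(\xi,\eta)$. Define $t_j,x_j,y_j$ by \eqref{eq:txy}. Then $x_j\to x=\xi/i(\xi,w)$ and $y_j\to y=\eta/i(z,\eta)$. By \eqref{eq:segment}, $t_j\to\infty$ and Lemma~\ref{lem:rankone} applies.

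Take a closed ball around $\xi$ in $\PMF$ on which $i(\cdot,y)>0$. On this ball $\phi_j$ converges uniformly to the constant map $\xi$. By Brouwer's theorem, for large $j$ there are fixed points $\xi_j\to\xi$ of $\phi_j$. In the same way there are fixed points $\eta_j\to\eta$ of $\phi_j^{-1}$. In $\MF$, write
\[
\phi_j\xi_j=\lambda_j\xi_j,\qquad \phi_j^{-1}\eta_j=\lambda_j'\eta_j .
\]
Lemma~\ref{lem:rankone} shows that $e^{-t_j}\lambda_j\to i(x,y)$, so $\lambda_j\to\infty$. For large $j$ the pair $(\xi_j,\eta_j)$ fills, and the identity $i(\phi_j\xi_j,\eta_j)=i(\xi_j,\phi_j^{-1}\eta_j)$ then forces $\lambda_j'=\lambda_j$. So $\phi_j$ translates the orbit $(\xi_j,\eta_j)\in\Omega$ by $\log\lambda_j$. This proves (a).
\end{proof}

\section{Equidistribution and counting}\label{sec:equi}

We keep the sets $U,A,B$ of \S\ref{sec:closing}. Fix a continuous function $\rho\ge0$ on $\MF\times\MF$, supported in $A\times B$, with $\iint\rho\,d\nu\,d\nu=1$. We compare the measure on $\Omega$ that counts axes,
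\[
P_R(f)=\sum_{L(\phi)\le R}f(\omega(\phi)),
\]
with the measure on $U$ that counts approximate axes,
\[
P_R'(f)=\sum_{\phi\in\Gamma}\ \iint\limits_{\substack{\omega(\phi,z,w)\in U\\ \tau(\phi,z,w)\le R}}f(\omega(\phi,z,w))\,\rho(z,w)\,d\nu(z)\,d\nu(w).
\]
By \eqref{eq:unfold} and Theorem~\ref{thm:thin}, $P_R$ is locally finite.

\subsection{Mixing}

\begin{lemma}\label{lem:mix}
The measures $P_R'$ are locally finite, and $e^{-hR}P_R'\to\bmu/h$ vaguely on $U$.
\end{lemma}

\begin{proof}
Define measures $\kappa_t$ on $\cQ\times\cQ$ by
\[
\kappa_t(F)=\sum_{\phi\in\Gamma}\int F(q,\phi^{-1}g_tq)\,d\tmu(q).
\]
If $F(q,q')=f_1(q)f_2(q')$ with $f_1,f_2\in C_c(\cQ)$, then $\kappa_t(F)=\mu\big(f_1^\Gamma\cdot(f_2^\Gamma\circ g_t)\big)$. So the $\kappa_t$ are uniformly bounded on compact sets, and by Theorem~\ref{thm:mix} they converge vaguely to $\tmu\times\tmu$ as $t\to\infty$.

Let $f\in C_c(U)$, and put
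\[
F\big((x,w),(z,y)\big)=f([x],[y])\,\rho(z,w).
\]
By the choice of $U,A,B$, this function has compact support in $\cQ\times\cQ$, and $\log i(x,y)$ is bounded on its support. Make the substitution \eqref{eq:txy} in each term of $P_R'(f)$. By \eqref{eq:polar} and the invariance of $\nu$, it turns $d\nu(z)\,d\nu(w)$ into $e^{ht}\,dt\,d\tmu(x,w)$. Writing $t=R+s$ and using \eqref{eq:segment}, we obtain
\[
e^{-hR}P_R'(f)=\int_\R e^{hs}\,\kappa_{R+s}\big(F\cdot\mathbf 1_{\{s+\log i(x,y)\le0\}}\big)\,ds .
\]
Uniformly in $R$, the integrand vanishes for large $s$ and is bounded by a constant times $e^{hs}$. In particular $P_R'$ is locally finite. For all but countably many $s$, the set where $\log i(x,y)=-s$ is $\tmu\times\tmu$-null. Dominated convergence therefore gives
\[
e^{-hR}P_R'(f)\longrightarrow\frac1h\iint F\cdot i(x,y)^{-h}\,d\tmu(x,w)\,d\tmu(z,y).
\]
Here $x=\xi/i(\xi,w)$ and $y=\eta/i(z,\eta)$, where $\xi=[x]$ and $\eta=[y]$. So \eqref{eq:hopf} yields
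\[
i(x,y)^{-h}\,d\tmu(x,w)\,d\tmu(z,y)=d\bmu(\xi,\eta)\,d\nu(z)\,d\nu(w),
\]
and the limit equals $\bmu(f)/h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equi}}

By Theorem~\ref{thm:thin}, every sequence $R\to\infty$ has a subsequence along which $\mu_R$ converges, against all bounded continuous functions, to a finite flow-invariant measure $\mu_\infty$. We must show that $\mu_\infty=\mu/h$.

By \eqref{eq:unfold}, along this subsequence $e^{-hR}P_R$ converges vaguely to the measure $P$ on $\Omega$ for which $P\times dt$ is the lift of $\mu_\infty$. Poincar\'e recurrence and Theorem~\ref{thm:masur} show that both $P$ and $\bmu$ give zero mass to $\Omega\setminus E$. Countably many of the sets $U$ cover $\Omega$. By inner regularity, it is thus enough to prove that $P(C)=\bmu(C)/h$ for every compact set $C\subset U\cap E$.

Let $\epsilon>0$, and let $V$ be an open set with $C\subset V$ and $\overline V\subset U$. We claim that there are an open set $V'$, with $C\subset V'\subset V$, and a number $R_0$ such that the following hold for all $(\phi,z,w)\in\Gamma\times A\times B$.
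\begin{itemize}
\item If $\phi$ is pseudo-Anosov, $\omega(\phi)\in V'$ and $L(\phi)>R_0$, then $\omega(\phi,z,w)\in V$ and $|\tau(\phi,z,w)-L(\phi)|<\epsilon$.
\item If $\omega(\phi,z,w)\in V'$ and $\tau(\phi,z,w)>R_0$, then $\phi$ is pseudo-Anosov, $\omega(\phi)\in V$ and $|\tau(\phi,z,w)-L(\phi)|<\epsilon$.
\end{itemize}
Otherwise, let $V'$ shrink to $C$ and let $R_0\to\infty$. A subsequence of the counterexamples satisfies (a) or (b) of Lemma~\ref{lem:closing} for some $\omega\in C$, and that lemma gives a contradiction.

Integrate the two statements against $\rho$ and sum over $\phi$. This gives
\[
P_R(V')\le P'_{R+\epsilon}(V)+P_{R_0}(V'),\qquad
P'_{R-\epsilon}(V')\le P_R(V)+P'_{R_0}(V').
\]
The last term in each inequality is finite and independent of $R$. Multiply by $e^{-hR}$ and pass to the limit, using Lemma~\ref{lem:mix}:
\[
P(C)\le e^{h\epsilon}\,\bmu(\overline V)/h,\qquad e^{-h\epsilon}\,\bmu(C)/h\le P(\overline V).
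\]
Letting $\epsilon\to0$ and shrinking $\overline V$ to $C$, we conclude that $P(C)=\bmu(C)/h$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:count}

Theorem~\ref{thm:equi} with $f=1$ says that
\[
\Psi(R):=\sum_\gamma\ell(\gamma)\lfloor R/\ell(\gamma)\rfloor\sim e^{hR}/h .
\]
Each $\gamma$ with $\ell(\gamma)\le R$ contributes between $R/2$ and $R$ to this sum. Hence
\[
\Psi(R)/R\le N(R)\le2\Psi(R)/R .
\]
The left inequality is the required lower bound. For $0<\theta<1$, each $\gamma$ with $\theta R<\ell(\gamma)\le R$ contributes at least $\theta R$, so
\[
N(R)\le N(\theta R)+\frac{\Psi(R)}{\theta R}=\Big(\frac1\theta+o(1)\Big)\frac{e^{hR}}{hR}.
\]
Letting $\theta\to1$ completes the proof. \qed

\medskip

It remains to justify the statement about conjugacy classes made in the introduction. A pseudo-Anosov conjugacy class in $\Gamma$ determines a closed geodesic $\gamma$ and an integer $k\ge1$ with $L(\phi)=k\ell(\gamma)$. Each pair $(\gamma,k)$ comes from at least one and at most $s$ classes, where $s\le84(g-1)$ is the order of the stabilizer of a point above $\gamma$.

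Since $N(1)$ is finite, the lengths $\ell(\gamma)$ are bounded away from $0$. So the number of pairs with $k\ge2$ and $k\ell(\gamma)\le R$ is $O(Re^{hR/2})$. The geodesics with $s>1$ lie in the set $Y\subset\QM$ of points with nontrivial stabilizer, which is closed and $\mu$-null. By Theorem~\ref{thm:equi}, $\mu_R(Y)\to0$. The number of such geodesics of length at most $R$ is therefore at most $2e^{hR}\mu_R(Y)/R=o(e^{hR}/R)$.

Thus the number of pseudo-Anosov conjugacy classes in $\Gamma$ with $L(\phi)\le R$, whether or not proper powers are included, is asymptotic to $e^{hR}/(hR)$.

\end{document}
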